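\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bs}{\mathbf s}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Prime values of $x^3+2y^3$ with $y$ small: a short proof}
\author{Claude}
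\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiannan Li showed that the number of prime values of $x^3+2y^3$ has the expected order of magnitude when $y$ is of size $x^{1-\gamma}$ and $\gamma<5/67$. We give a short proof, valid for $\gamma\le 1/11$. It rests on a bilinear estimate which allows the two factors to have the same size, and which needs equidistribution in narrow regions only on average.
\end{abstract}

\maketitle

\section{Introduction}
Say that a sequence has exponential density $\lambda$ if it has about $x^\lambda$ members up to $x$. Few polynomial sequences with $\lambda<1$ are known to contain infinitely many primes. The first was $a^2+b^4$, of density $3/4$, treated by Friedlander and Iwaniec \cite{FI}. Heath-Brown \cite{HB} reached density $2/3$ with $x^3+2y^3$, and Maynard \cite{May} dealt with incomplete norm forms of higher degree. Li \cite{Li} passed below $2/3$ by restricting $y$ in Heath-Brown's sequence to size $x^{1-\gamma}$, for any $0<\gamma<5/67$. See \cite{Mer} for a discussion of this record, and \cite{GMPP} for recent work on $n^2+h$ for almost all $h$.

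Li's paper has over a hundred pages and draws on many lemmas from \cite{HB}. We know of no other proof of his theorem. Our purpose is to give a short one, which also covers a somewhat wider range.

\begin{thm}\label{thm:1}
Fix $B_0\ge0$. Let $\eta=(\log X)^{-B_0}$ and $Y=X^{1-\gamma}$, where $0\le\gamma\le 1/11$. If $X$ is large in terms of $B_0$, then
\[
\#\{(x,y)\in\ZZ^2: x\in(X,X(1+\eta)],\ y\in(Y,Y(1+\eta)),\ x^3+2y^3\textup{ prime}\}\asymp\frac{\eta^2XY}{\log X},
\]
with absolute implied constants.
\end{thm}

Since $5/67<1/11$, this contains \cite[Theorem 1]{Li}. Our lower bound is $19/24+o(1)$ times the conjectured value $\sigma_0\eta^2XY/(3\log X)$. Here $\sigma_0=\prod_p(1-(\nu_p-1)/p)$, and $\nu_p$ counts the cube roots of $2$ modulo $p$.

As in \cite{HB} and \cite{Li}, the main task is to bound bilinear sums over factorizations $x+y\sqrt[3]2=\alpha\beta$. The proof is shorter for three reasons.

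First, before applying Cauchy--Schwarz we sort $\beta$ into narrow cells and into projective classes modulo an auxiliary prime. The variables then separate by a single Fourier expansion. Moreover the estimate holds for $N\beta$ near $X^{3/2}$, whereas that of \cite{Li} stops below $X^{3(1-\gamma)/2}$.

Second, we need our coefficients to be equidistributed only in almost all cells. This follows from Vaughan's identity and a zero-free region. In \cite{Li} every small cube is treated, which takes an analogue of Huxley's theorem on primes in short intervals, with large value estimates and a fourth moment of Hecke $L$-functions.

Third, as the Type II range has no gap, one truncated M\"obius sum replaces the Buchstab decompositions, the linear sieve and the numerical integration.

Much is borrowed. The passage from Cauchy--Schwarz to a cross product, then to a congruence, and then to the large sieve is Heath-Brown's \cite{HB}. So are the comparison with the sequence of all ideals and the subtraction of a model from the coefficients. The proportions $1:Y/X:(Y/X)^2$ on which our cells are based were found by Li \cite{Li}, who also brought in Coleman's zero-free region. Sorting into classes before Cauchy--Schwarz is in the spirit of the $q$-analogue of van der Corput's method. The sieve follows a principle of Ford and Maynard \cite{FM}: a divisor sum need only minorize the primes on the numbers that Type II information cannot reach. No result of these papers is assumed. Apart from textbook facts, we quote only the fundamental lemma of the sieve (\S\ref{sec:sieve}) and the zero-free region of Coleman and Fogels (\S\ref{sec:uniform}).

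\section{Notation and outline of the proof}\label{sec:outline}
Let $\theta=\sqrt[3]2$ and $K=\mathbb Q(\theta)$. The ring of integers $\cO=\ZZ[\theta]$ has class number one, and we write $U$ for its group of positive units. Gothic letters denote nonzero ideals of $\cO$, with $\fp$ prime. Put
\[
\cL=\log X,\qquad v(\fn)=\frac{\log N\fn}{\cL},\qquad z_0=\exp(\sqrt{\cL}).
\]
An ideal is \emph{$z$-rough} if all its prime factors have norm at least $z$. Let $\kappa$ be the residue of $\zeta_K$ at $1$. We use the prime ideal theorem, Weber's estimate $\kappa M+O(M^{2/3})$ for the number of ideals of norm at most $M$, and Mertens' formula in the form
\[
\Pi(z):=\kappa\prod_{N\fp<z}\Big(1-\frac1{N\fp}\Big)\sim\prod_{p<z}\Big(1-\frac1p\Big)\asymp\frac1{\log z}.
\]
Statements involving $A$ or $\epsilon$ hold for every fixed positive value of these. Implied constants may depend on all fixed data, unless we call them absolute. Everything is uniform in $\gamma$.

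Fix a nonzero smooth function $w$ supported in $(-1/2,2)$, with $0\le w\le1$. Define $W$ on $\cO$ by
\[
W(x+y\theta)=w\Big(\frac{x-X}{\eta X}\Big)w\Big(\frac{y-Y}{\eta Y}\Big),
\]
and $W=0$ outside $\ZZ+\ZZ\theta$. Let $\cX=(\int w)^2\eta^2XY$, so that $\cX\gg X^{1.9}$. We compare the two sequences
\[
\A(\fn)=\frac1{\sigma_0\cX}\sum_{(\omega)=\fn}W(\omega),\qquad
\B(\fn)=X^{-3}\one_{X^3<N\fn\le2X^3}.
\]
Both are supported on $N\fn\asymp X^3$. We let $\C$ stand for either one, and set
\[
S(\C_\fd,z)=\sum_{\fm\ z\textup{-rough}}\C(\fd\fm).
\]

\begin{prop}\label{prop:1}
Fix $0<\xi\le10^{-4}$. Let $z_0\le z\le X^\xi$ and $s=\cL/(100\log z)$. Then, with an absolute implied constant,
\[
\sum_{\substack{N\fd\le X^{1.85}\\ \fd\ X^\xi\textup{-rough}}}\Big|S(\C_\fd,z)-\frac{\Pi(z)}{N\fd}\Big|\ll\big(\xi^{-1}e^{-s}+o(1)\big)\Pi(z).
\]
\end{prop}

For $k\ge2$ let $m_k$ be the measure $dv_1\cdots dv_{k-1}/(v_1\cdots v_k)$ on the hyperplane $v_1+\dots+v_k=3$ in $(0,\infty)^k$. Call a function $F$ on $(0,\infty)^k$ \emph{admissible} if it is bounded, compactly supported, and continuous at $m_k$-almost every point. For such $F$ and for $\C=\B$, the prime ideal theorem gives
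\begin{equation}\label{eq:limit}
\cL\sum_{\fp_1,\dots,\fp_k}\C(\fp_1\cdots\fp_k)F(v(\fp_1),\dots,v(\fp_k))=\int F\,dm_k+o(1).
\end{equation}
Let $\cU_k$ be the open set of $\bv\in(0,\infty)^k$ for which some proper subset of the coordinates has its sum in $(1.19,1.501)$.

\begin{prop}\label{prop:2}
If $F$ is admissible and its support lies in $\cU_k$, then \eqref{eq:limit} also holds for $\C=\A$.
\end{prop}

To deduce the theorem, call $\fn$ \emph{balanced} if it has a divisor $\fd$ with $6/5\le v(\fd)\le9/5$. Let
\[
H(\fn)=\sum_{\fd\mid\fn,\ v(\fd)\le3/2}\mu(\fd),
\]
and let $R(\fn)$ count the ordered factorizations $\fn=\fp_1\fp_2\fp_3$ with all $v(\fp_i)\le6/5$.

\begin{lem}\label{lem:comb}
If $N\fn\asymp X^3$ and $\fn$ is not balanced, then
\[
\one_{\fn\textup{ prime}}-\tfrac13R(\fn)\le H(\fn)\le\one_{\fn\textup{ prime}}.
\]
\end{lem}
\begin{proof}
Suppose that $\fp\mid\fn$ and $v(\fp)\le3/5$. If $\fd\fp\mid\fn$ and $v(\fd)\le3/2$, then $v(\fd)<6/5$, so $v(\fd\fp)<9/5$, and so $v(\fd\fp)<6/5$. The terms of $H(\fn)$ therefore cancel in pairs.

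Otherwise any two prime factors of $\fn$, counted with multiplicity, have a product with $v>6/5$, and hence with $v>9/5$. So there are at most three of them, and $H(\fn)=1-\#\{\fp\mid\fn:v(\fp)<6/5\}$. This is $1$ if $\fn$ is prime and $0$ if $\fn$ has two prime factors. If it has three, each has $v\le6/5+o(1)$ and hence $v<6/5$. Then $(H,R)$ is $(-2,6)$, $(-1,3)$ or $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $S_1(\C)$ be the sum of $\C(\fn)H(\fn)$ over $X^\xi$-rough $\fn$, and let $S_2(\C)$ be the part of it with $\fn$ balanced. Opening $H$ and applying Proposition \ref{prop:1} with $z=X^\xi$, we find
\[
\cL\,|S_1(\A)-S_1(\B)|\ll\xi^{-2}e^{-1/(100\xi)}+o(1),
\]
with an absolute constant.

An ideal counted in $S_2$ has $k$ prime factors, where $2\le k\le4/\xi$. Its vector $\bv$ lies in the compact set on which all $v_i\ge\xi$, $|\sum v_i-3|\le10^{-3}$, and some subsum is in $[6/5,9/5]$. This set lies in $\cU_k$, as we see by taking the smaller of that subsum and its complement. For squarefree $\fn$, the value $H(\fn)$ is a piecewise constant function of $\bv$, with jumps on $m_k$-null hyperplanes. The other $\fn$ have $H(\fn)\ll1$ and lie over the closed null sets $v_i=v_j$. Hence Proposition \ref{prop:2} gives $S_2(\A)-S_2(\B)=o(1/\cL)$.

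By Lemma \ref{lem:comb},
\[
\sum_\fp\A(\fp)\ge S_1(\A)-S_2(\A),\qquad
S_1(\B)-S_2(\B)\ge\frac{1-m_3((0,6/5]^3)+o(1)}{3\cL}.
\]
The region of integration here is a triangle of area $9/50$ in the $(v_1,v_2)$-plane. On it $v_1v_2v_3$ is least at the vertices, where it equals $108/125$. So its measure is at most $5/24$. Letting $\xi$ tend to $0$ slowly, we obtain
\[
\frac{19/24+o(1)}{3\cL}\le\sum_\fp\A(\fp)\ll\frac1\cL.
\]
The upper bound, whose constant is absolute, is the term $\fd=(1)$ of Proposition \ref{prop:1} with $\xi=10^{-4}$ and $z=X^\xi$.

Primes of degree greater than one contribute $o(1/\cL)$, by Lemma \ref{lem:cyclic} below. The ideal $(x+y\theta)$ is a prime of degree one exactly when $x^3+2y^3$ is prime. For the lower bound we take $w$ supported in $(0,1)$ with integral close to $1$, and for the upper bound we take $w=1$ on $[0,1]$.
\end{proof}

We prove Proposition \ref{prop:1} in \S\S\ref{sec:typeI}--\ref{sec:sieve}. In \S\ref{sec:initial} we reduce Proposition \ref{prop:2} to a bilinear estimate and a mean square estimate. These are proved in \S\ref{sec:bilinear} and \S\ref{sec:uniform}.

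\section{Type I estimate for $\A$}\label{sec:typeI}
Call $\fd$ \emph{cyclic} if $\theta$ is congruent to a rational integer modulo $\fd$, that is, if $\cO/\fd\cong\ZZ/N\fd\ZZ$. Ideals of squarefree norm are cyclic. A cyclic ideal has only prime factors of degree one, and its generators are \emph{primitive}, meaning divisible by no rational prime.

\begin{lem}\label{lem:cyclic}
There are $O(Mz_0^{-1/3})$ ideals of norm at most $M$ which are $z_0$-rough and not cyclic. Only $O(XYz_0^{-1/3})$ elements of the support of $W$ have a $z_0$-rough divisor which is not cyclic.
\end{lem}
\begin{proof}
Such an ideal $\fd$ has a divisor of norm $p^2$ or $p^3$ with $p\ge z_0^{1/3}$. This gives the first claim. If $\fd\mid x+y\theta$, then $y$ is not invertible modulo $\fd$. So a prime factor of $\fd$ divides $y$, and hence $x$. Thus $x$ and $y$ share a prime $p\ge z_0^{1/3}$, and each $p$ accounts for $O(XY/p^2)$ pairs.
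\end{proof}

\begin{lem}\label{lem:typeI}
For $1\le m\le X$ and $D\le X^2$ we have
\[
\sum_{\substack{N\fd\le D,\ (N\fd,m)=1\\ \fd\textup{ cyclic}}}\ \max_{\omega_0\in\ZZ+\ZZ\theta}\bigg|\sum_{\substack{\fd\mid\omega\\ \omega\equiv\omega_0\bmod m}}W(\omega)-\frac{\cX}{m^2N\fd}\bigg|\ll X^\epsilon(X+D).
\]
\end{lem}
\begin{proof}
We may suppose that $d=N\fd\in(D/2,D]$. Let $\theta\equiv r\bmod\fd$. The pairs $(x,y)$ counted form a coset of $m\Lambda$, where $\Lambda$ is the lattice $x+ry\equiv0\bmod d$. The dual of $m\Lambda$ consists of the points $(h_1,h_2)/(md)$ with $h_1,h_2\in\ZZ$ and $\fd\mid h_2-h_1\theta$.

Apply Poisson summation. The origin gives the main term, every term is $O(XY/(m^2D))$, and the terms outside the box $|h_1|\le X^\epsilon mD/X$, $|h_2|\le X^\epsilon mD/Y$ total $O(X^{-10})$. A nonzero $h_2-h_1\theta$ in the box has $O(X^\epsilon)$ divisors $\fd$. Our sum is therefore
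\[
\ll 1+X^{3\epsilon}\frac{XY}{m^2D}\Big(\frac{mD}Y+\frac{m^2D^2}{XY}\Big)\ll X^{3\epsilon}(X+D).\qedhere
\]
\end{proof}

\section{Sieve bounds}\label{sec:sieve}
We use the fundamental lemma \cite[Theorem 6.9]{FIO} in the following form. Take a finite set with nonnegative weights, and a subset $E_p$ for each prime $p<z$. For each product $m$ of distinct primes below $z$, suppose that $\bigcap_{p\mid m}E_p$ has weight $g(m)M+r_m$, where $g$ is multiplicative and $0\le g(p)\le\min(3/p,3/5)$. Then for $s\ge100$ the weight outside all the $E_p$ is
\[
M\prod_{p<z}(1-g(p))\,\big(1+O(e^{-s})\big)+O\Big(\sum_{m\le z^s}|r_m|\Big),
\]
with absolute constants.

\begin{proof}[Proof of Proposition \ref{prop:1}]
Here $z^s=X^{0.01}$, and the sum of $1/N\fd$ over the ideals in question is $O(1/\xi)$.

For $\B$ we sift the ideals $\fm$ with $M_0<N\fm\le2M_0$, where $M_0=X^3/N\fd\ge X$. Let $E_p$ consist of those divisible by some $\fp\mid p$ with $N\fp<z$. Inclusion--exclusion and Weber's estimate give $r_m\ll X^\epsilon M_0^{2/3}$, and the main term is $M_0\Pi(z)$. The claim follows.

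For $\A$, note that each $\omega$ has $O_\xi(1)$ divisors which are $X^\xi$-rough. By Lemma \ref{lem:cyclic} we may therefore restrict to cyclic $\fd$, and replace the condition that $(\omega)$ be $z$-rough by the condition that $x^3+2y^3$ have no prime factor below $z$. The error is $O(\cL^{-A})$. Let $E_p$ be given by $p\mid x^3+2y^3$. It is a union of $1+(p-1)\nu_p$ classes of $(x,y)$ modulo $p$, so
\[
\prod_{p<z}(1-g(p))=\prod_{p<z}\Big(1-\frac1p\Big)\Big(1-\frac{\nu_p-1}p\Big)\sim\sigma_0\Pi(z).
\]
Each modulus $m$ is coprime to $N\fd$ and involves at most $m^2$ classes. By Lemma \ref{lem:typeI}, the remainders summed over $m$ and $\fd$ are $O(X^{1.88+\epsilon})$, which is $o(\cX/\cL)$.
\end{proof}

\section{Proposition \ref{prop:2}: reduction to bilinear sums}\label{sec:initial}
\subsection{Hecke characters}
Let $K_\RR=\RR+\RR\theta+\RR\theta^2$ be the algebra $K\otimes\RR\cong\RR\times\mathbb C$, and let $\G_V$ be the set of its elements of norm $V>0$. The map $(y_1,y_2)\mapsto\exp(y_1\theta+y_2\theta^2)$ covers the group $\G_1$ and identifies $\G_1/U$ with a torus. We give $\G_1$ the Haar measure $dy_1dy_2$, and transfer it to $\G_V$ by scaling.

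By a character modulo $q$ we mean a character $\chi=\chi_\infty\chi_q$ of the compact group
\[
\Gamma_q=\big(\G_1\times(\cO/q\cO)^*\big)/U.
\]
It defines a Hecke character by $\chi((\beta))=\chi_\infty(\beta/(N\beta)^{1/3})\chi_q(\beta)$ for $\beta>0$. The residue $\kappa_\chi$ of $L(s,\chi)$ at $1$ vanishes unless $\chi$ is the trivial character $\chi_0$, and $\kappa_{\chi_0}\le\kappa$. Write
\[
\chi_\infty(\exp(y_1\theta+y_2\theta^2))=e(\ell_1y_1+\ell_2y_2),\qquad|\chi|=\max(|\ell_1|,|\ell_2|),
\]
where $e(x)=e^{2\pi ix}$. For $B\ge1$ there are $O(q^3B^2)$ characters with $|\chi|\le B$. From now on $T=X^{0.19}$, and
\[
\widehat f(\chi,\tau)=\sum_\fn f(\fn)\chi(\fn)N\fn^{i\tau}.
\]
A \emph{bump} is a smooth function, supported in a fixed compact subset of $(0,\infty)$, whose derivatives of each order are $O(1)$.

\begin{lem}\label{lem:mvt}
Let $q\le\cL^A$ and $X^{0.58}\le M\le X^2$. If $\Psi$ is a bump and $|\chi|,|\tau|\le2T$, then
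\begin{equation}\label{eq:smooth}
\sum_\fn\chi(\fn)N\fn^{i\tau}\Psi(N\fn/M)=\kappa_\chi\int_0^\infty y^{i\tau}\Psi(y/M)\,dy+O(X^{-10}).
\end{equation}
If $f$ is supported on $N\fn\asymp M$, then for all real $\tau$,
\begin{equation}\label{eq:mvt}
\sum_{\chi\bmod q,\ |\chi|\le T}|\widehat f(\chi,\tau)|^2\ll M\sum_\fn|f(\fn)|^2.
\end{equation}
\end{lem}
\begin{proof}
For fixed $B\ge1$, Hecke's functional equation gives $L(s,\chi)\ll q^{O(B)}(|\chi|+|s|)^{3(B+1/2)}$ on $\operatorname{Re}s=-B$. Since $T^3=X^{0.57}$, we obtain \eqref{eq:smooth} by Mellin inversion, moving the contour to such a line with $B$ large. For \eqref{eq:mvt}, pass to the dual inequality, majorize the range of $N\fn/M$ by a bump, expand the square, and apply \eqref{eq:smooth} to $\chi\overline{\chi'}$.
\end{proof}

Let $X^{1.19}\le V\le X^{1.501}$. Call $f$ \emph{uniform at scale $V$} if it is bounded, is supported on $z_0$-rough ideals with norm in $[V/2,2V]$, and satisfies, for every $A$,
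\begin{equation}\label{eq:uniform}
\sum_{\chi\bmod q,\ |\chi|\le T}|\widehat f(\chi,\tau)|^2\ll_AV^2\cL^{-A}\qquad(q\le\cL^A,\ |\tau|\le T).
\end{equation}

\begin{prop}\label{prop:3}
If $f$ is uniform at scale $V$ and $\xi>0$ is fixed, then
\[
\sum_{\fa\ X^\xi\textup{-rough}}\Big|\sum_\fb f(\fb)\A(\fa\fb)\Big|\ll\cL^{-A}.
\]
\end{prop}

\subsection{Replacing products of primes by rough ideals}
Fix $g_1,\dots,g_j\in C_c^\infty(0,\infty)$, and let $G$ be the additive convolution of the functions $g_i(v)/v$. Put
\[
b(\fb)=\sum_{\fp_1\cdots\fp_j=\fb}\ \prod_{i\le j}g_i(v(\fp_i)),\qquad
b_0(\fb)=\frac{G(v(\fb))}{\cL\,\Pi(z_0)}\one_{\fb\ z_0\textup{-rough}}.
\]

\begin{prop}\label{prop:4}
Let $\psi$ be a bump supported in $[1/2,2]$, and let $X^{1.19}\le V\le X^{1.501}$. Then $(b(\fb)-b_0(\fb))\psi(N\fb/V)$ is uniform at scale $V$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:2}]
The left side of \eqref{eq:limit} is the integral of $F$ against a positive measure. By approximation from above and below, it suffices to treat continuous $F$. By uniform approximation, it then suffices to treat $F(\bv)=g_1(v_1)\cdots g_k(v_k)$ with smooth $g_i$ of small support. After reordering, we may assume that $v_1+\dots+v_j\in(1.19,1.501)$ on the support, for some $j<k$.

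Define $a$ from $g_{j+1},\dots,g_k$ in the same way as $b$. It is bounded, and supported on $X^\xi$-rough ideals for some fixed $0<\xi\le10^{-4}$. The left side of \eqref{eq:limit} is $\cL\sum a(\fa)b(\fb)\A(\fa\fb)$. After a smooth dyadic partition, Propositions \ref{prop:3} and \ref{prop:4} allow us to replace $b$ by $b_0$ with error $o(1)$. In the new sum $v(\fb)=3-v(\fa)+O(1/\cL)$, so it equals
\[
\sum_{N\fa\le X^{1.85}}a(\fa)\big(G(3-v(\fa))+o(1)\big)\frac{S(\A_\fa,z_0)}{\Pi(z_0)}
=\sum_\fa\frac{a(\fa)}{N\fa}G(3-v(\fa))+o(1)
\]
by Proposition \ref{prop:1}. By the prime ideal theorem this tends to $\int F\,dm_k$.
\end{proof}

\section{Proof of Proposition \ref{prop:3}}\label{sec:bilinear}
Let $Q$ be an arbitrarily large fixed power of $\cL$, and set
\[
\delta=\frac YX,\qquad\Delta=X^{1/1000},\qquad\rho=\Delta^{-6},\qquad\varpi=\rho^2\delta^3,\qquad P=\frac{\rho\delta V}{XQ}.
\]
Our assumptions on $V$ and $\gamma$ give
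\begin{equation}\label{eq:sizes}
P\ge X^{0.09},\qquad V^2\le\Delta^2X^3,\qquad\rho\delta^2T\ge\Delta^2.
\end{equation}

The plan is as follows. A typical $\alpha$ has at most about $\delta V/X$ partners $\beta$ with $W(\alpha\beta)\ne0$. A cell will contain a proportion $\rho$ of them, and a prime $p\asymp P$ cuts these into classes of about $Q$ elements. That is just enough for the diagonal terms in Cauchy--Schwarz. The other terms measure the distribution of $f$ in a cell to moduli $pq$ with $q\ll Q$. The large sieve removes $p$, and \eqref{eq:uniform} deals with $q$. A cell has about $P^3X^3/(\rho V^2)$ points, up to logarithms, so it is the factor $\rho$ which lets the large sieve work when $V$ is near $X^{3/2}$.

\subsection{Reduction to cells}
For $u=u_0+u_1\theta+u_2\theta^2\in K_\RR$ put
\[
\langle u\rangle=u_2,\qquad\|u\|=\max(\rho\delta^2|u_0|,\ \rho\delta|u_1|,\ |u_2|).
\]
The lattice $\cO$ is self-dual for the pairing $\langle hu\rangle=h_0u_2+h_1u_1+h_2u_0$. For bounded $\bs=(s_0,s_1,s_2)$, expansion of the exponential series in powers of $\delta\theta$ gives
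\begin{equation}\label{eq:E}
E(\bs):=\exp(s_0+\rho\delta s_1\theta+\rho\delta^2s_2\theta^2)=e^{s_0}\big(1+\rho E_0+\rho\delta E_1\theta+\rho\delta^2E_2\theta^2\big),
\end{equation}
where the real functions $E_i(\bs)$ and their derivatives of each order are $O(1)$. We have $NE(\bs)=e^{3s_0}$. Multiplying out shows that $\|uE(\bs)\|\ll\|u\|$. As $E(\bs)^{-1}=E(-\bs)$, it follows that
\begin{equation}\label{eq:norm}
\|uE(\bs)\|\asymp\|u\|.
\end{equation}

Call $\fb$ \emph{exceptional} if it divides some nonzero $h\in\cO$ with $\|h\|\le\Delta P$. By the divisor bound and \eqref{eq:sizes}, the number of exceptional ideals is
\[
\ll X^\epsilon(\Delta P)^3/\varpi\le X^\epsilon\Delta^3\rho V^3/X^3\le X^\epsilon V/\Delta.
\]
By Lemma \ref{lem:typeI} with $m=1$, the cyclic exceptional $\fb$ contribute $O(\cL^{-A})$ to the sum in Proposition \ref{prop:3}. So do the terms in which $\fa$ or $\fb$ is not cyclic, by Lemma \ref{lem:cyclic}, since each $\omega$ has $O(1)$ divisors $\fa$. Deleting the exceptional and the non-cyclic ideals from the support of $f$ removes $O(Vz_0^{-1/3})$ ideals, so by \eqref{eq:mvt} it leaves $f$ uniform. We make this deletion.

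From now on $\alpha,\beta,\beta'$ are positive elements of $\cO$, a star restricts a sum to primitive elements, and $f(\beta)$ means $f((\beta))$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Sigma:=\sideset{}{^*}\sum_{\alpha\bmod U}\Big|\sum_\beta f(\beta)W(\alpha\beta)\Big|\ll XYQ^{-1/2}.
\end{equation}

The \emph{cell} at $t\in\G_V$ is the set of points $tE(\bs)$ with $\bs\in[-1,1]^3$. Fix a smooth $\phi$ supported in $[-1,1]^2$, with $0\le\phi\le1$ and $\int\phi=1$. Put $f_t(\beta)=f(\beta)\phi(s_1,s_2)$ if $\beta=tE(\bs)$ lies in the cell, and $f_t(\beta)=0$ otherwise. Then $\int_{\G_V}f_t(\beta)\,dt=\varpi f(\beta)$. If $\D$ is a fundamental domain for $U$ in $\G_V$, moving units from $t$ to $\alpha$ gives
\begin{equation}\label{eq:cells}
\varpi\Sigma\le\int_\D\ \sideset{}{^*}\sum_\alpha\Big|\sum_\beta f_t(\beta)W(\alpha\beta)\Big|\,dt.
\end{equation}
Suppose that the inner sum has a nonzero term. Then $N\alpha\asymp X^3/V$. Also $u=\alpha t$ equals $(x+y\theta)E(-\bs)$, so $u_1/u_0\ll\delta$ and $u_2/u_0\ll\rho\delta^2$, while $u_0\asymp X\asymp(Nu)^{1/3}$. For given $\alpha$ this confines $t$ to a subset of $\G_V$ of measure $O(\rho\delta^3)$. Hence the pairs $(\alpha,t)$ which contribute to \eqref{eq:cells} have total measure
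\begin{equation}\label{eq:measure}
\ll\frac{\rho\delta^3X^3}V=\frac{\varpi XY}{PQ}.
\end{equation}

\subsection{Cauchy--Schwarz with an auxiliary prime}
Define the cross product $\beta\times\beta'\in\cO$ by requiring that $\langle(\beta\times\beta')h\rangle=\det(\beta,\beta',h)$ for all $h$, the determinant being taken in the basis $1,\theta,\theta^2$. With $u=\beta'/\beta$ we have $\det(\beta,\beta',\beta h)=N\beta\,(u_1h_2-u_2h_1)$, and so
\begin{equation}\label{eq:cross}
(\beta\times\beta')\beta=N\beta\,(u_1-u_2\theta).
\end{equation}
If $\beta$ and $\beta'$ are primitive and $m\ge1$, then on extending $\beta$ to a basis of $\cO$ we see that
\begin{equation}\label{eq:proj}
m\mid\beta\times\beta'\iff\beta'\equiv l\beta\bmod m\ \text{ for some }l\in(\ZZ/m\ZZ)^*.
\end{equation}

Let $p\in(P,2P]$ be prime. Write any $\alpha$ as $n\alpha_0$, with $n\ge1$ and $\alpha_0$ primitive. On the primitive $\beta$ with $\langle\alpha\beta\rangle=0$, consider the relation $\beta\times\beta'\in p\alpha\ZZ$. Here $\beta\times\beta'$ always lies in $\alpha_0\ZZ$, so the relation says that $pn\mid\beta\times\beta'$. By \eqref{eq:proj} it is an equivalence relation. For $n=1$ its classes are points of a line in $\mathbb P^2(\mathbb F_p)$, so there are at most $p+1$ of them.

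Split the inner sum in \eqref{eq:cells} into these classes, and apply Cauchy--Schwarz over $t$, $\alpha$ and the class. The result is a sum of squares, so we may then extend it to imprimitive $\alpha$. By \eqref{eq:measure} we obtain
\begin{equation}\label{eq:CS}
\varpi^2\Sigma^2\ll\frac{\varpi XY}Q\sum_{q\in\ZZ}J(p,q),
\end{equation}
where
\[
J(p,q)=\int_\D\ \sum_{\substack{\alpha,\beta,\beta'\\ \beta\times\beta'=pq\alpha}}f_t(\beta)\overline{f_t(\beta')}W(\alpha\beta)W(\alpha\beta')\,dt.
\]
If $q=0$ then $\beta=\beta'$, since both are primitive and positive. Lemma \ref{lem:typeI} with $m=1$ gives
\begin{equation}\label{eq:diag}
J(p,0)\ll\varpi\sum_\fb|f(\fb)|^2\sum_{\fb\mid\omega}W(\omega)\ll\varpi XY.
\end{equation}

As $J(p,-q)=\overline{J(p,q)}$, we now take $q\ge1$. The sum is over pairs with $pq\mid\beta\times\beta'$, and $\alpha$ is determined by the pair. Write $\beta=tE(\bs)$ and $\beta'=tE(\bs')$. By \eqref{eq:cross} and \eqref{eq:E},
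\[
\alpha\beta=\frac{PQ}{pq}\,e^{2s_0+s_0'}\big(XE_1(\bs'-\bs)-YE_2(\bs'-\bs)\theta\big).
\]
The same formula with $\bs$ and $\bs'$ exchanged gives $-\alpha\beta'$. Thus $J(p,q)=0$ unless $q\ll Q$, and in particular $p\nmid q$. Moreover $W(\alpha\beta)W(\alpha\beta')$ is a smooth function of $(\bs,\bs')$, independent of $t$, whose derivatives of order $i$ are $O((Q/\eta)^i)$ on $[-2,2]^6$.

Multiply this function by a fixed smooth cutoff which is $1$ on $[-1,1]^6$ and is supported in $(-2,2)^6$. Expand the product in the harmonics $e((\bfm\cdot\bs-\bfm'\cdot\bs')/4)$, with $\bfm,\bfm'\in\ZZ^3$. The terms with $|\bfm|>\Delta$ or $|\bfm'|>\Delta$ contribute $O(X^{-10})$. The other coefficients have majorants, independent of $p$, with sum $\cL^{O(1)}$.

For $|\bfm|\le\Delta$, $r\in\cO/q\cO$ and $\lambda\in K_\RR/\cO$, put
\[
S_{t,r}(\lambda)=\sum_{\beta\equiv r\bmod q}f_t(\beta)\,e\big(\bfm\cdot\bs/4+\langle\lambda\beta\rangle\big).
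\]
If $c$ and $c'$ are supported on primitive elements, then \eqref{eq:proj} shows that
\[
\Big|\sum_{pq\mid\beta\times\beta'}c(\beta)\overline{c'(\beta')}\Big|\le pq\sum_{r\in\cO/pq\cO}\bigg(\Big|\sum_{\beta\equiv r}c(\beta)\Big|^2+\Big|\sum_{\beta\equiv r}c'(\beta)\Big|^2\bigg).
\]
We apply this to each harmonic, and then use Parseval's identity on $\cO/p\cO$, which brings a factor $p^{-3}$. Writing $\mathbb E_p$ for the average over primes in $(P,2P]$, we get
\begin{equation}\label{eq:J}
\mathbb E_p|J(p,q)|\ll X^{-10}+\frac{\cL^{O(1)}}{P^2}\max_{|\bfm|\le\Delta}\mathbb E_p\int_\D\sum_r\sum_{a\in\cO/p\cO}|S_{t,r}(a/p)|^2\,dt.
\end{equation}
The terms $a\ne0$ and $a=0$ are covered by the next two lemmas.

\begin{lem}\label{lem:ls}
For all $t$ and $r$ we have
\[
\sum_{P<p\le2P}\ \sum_{a\not\equiv0\bmod p}|S_{t,r}(a/p)|^2\ll\frac{\varpi VP}\Delta\sum_{\beta\equiv r\bmod q}|f_t(\beta)|^2.
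\]
\end{lem}

\begin{lem}\label{lem:zero}
For $q\ll Q$ and $|\bfm|\le\Delta$ we have $\displaystyle\int_\D\sum_r|S_{t,r}(0)|^2\,dt\ll(\varpi V)^2\cL^{-A}$.
\end{lem}

Since $\int_\D\sum_\beta|f_t(\beta)|^2\,dt\ll\varpi V$, the lemmas and \eqref{eq:J} give, for every $A$,
\[
\mathbb E_p|J(p,q)|\ll(\varpi V/P)^2\cL^{-A}=\varpi XYQ^2\cL^{-A}.
\]
Averaging \eqref{eq:CS} over $p$ and using \eqref{eq:diag}, we conclude that $\Sigma^2\ll(XY)^2/Q$. This is \eqref{eq:goal}.

\subsection{Proof of Lemma \ref{lem:ls}}
Write $\|\lambda\|_t=\|\lambda t\|$, and use this norm to measure distances on $K_\RR/\cO$. We may assume that $f_t(\beta)\ne0$ for some $\beta$. Then $(\beta)$ is not exceptional, so by \eqref{eq:norm} there is an absolute $c>0$ with
\begin{equation}\label{eq:sep}
\|h\|_t\ge c\Delta P\qquad(0\ne h\in\cO).
\end{equation}

Choose a Schwartz function $\Phi\ge0$ which is at least $1$ on a long fixed interval about $0$, and whose Fourier transform is supported in $[-1,1]$. With $u=\beta/t$, the function $\Phi(u_0)\Phi(u_1/(\rho\delta))\Phi(u_2/(\rho\delta^2))$ of $\beta$ is at least $1$ on the cell. Its Fourier transform is $O(\varpi V)$ and is supported on $\|\lambda\|_t\le1$. By duality and Poisson summation, the large sieve constant for the points $a/p$ is therefore $O(\varpi VZ)$, where $Z$ is the greatest number of these points within distance $1$ of any one of them. It remains to show that $Z\ll P/\Delta$.

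Fix $\lambda=a/p\ne0$. By \eqref{eq:sep}, each $p'$ has at most one point $a'/p'$ within distance $1$ of $\lambda$. If it has one, then $p'\lambda$ lies in the set $\Omega$ of multiples of $\lambda$ within distance $2P$ of $0$. Different $p'$ give different multiples, since $\lambda$ has order $p>P$. So it suffices to bound $|\Omega|$.

If $\Omega\ne\{0\}$, lift a nonzero element to a vector of norm at most $2P$, and take an integer multiple $y$ of this vector with $4P<\|y\|_t\le6P$. We claim that the translates $\Omega+iy$, for $0\le i\le c\Delta/12$, are disjoint. Otherwise $\|iy-h\|_t\le4P$ for some $h\in\cO$ and $1\le i\le c\Delta/12$. Then \eqref{eq:sep} forces $h=0$, contrary to $\|y\|_t>4P$. All the translates lie in a group of order $p$, and hence $|\Omega|\ll P/\Delta$. \qed

\subsection{Proof of Lemma \ref{lem:zero}}
Only invertible $r$ occur, because $f$ is supported on $z_0$-rough ideals. The function $(t,r)\mapsto S_{t,r}(0)$ is invariant under $U$, so after scaling $t$ it is a function on $\Gamma_q$. We have $e(m_0s_0/4)=(N\beta/V)^{i\tau}$ with $\tau=\pi m_0/6$. Unfolding the sum over units, we find that the integral of our function against $\chi$ is
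\[
\varpi V^{-i\tau}\,\widehat f(\chi,\tau)\,\widetilde\phi\big(\rho\delta\ell_1-m_1/4,\ \rho\delta^2\ell_2-m_2/4\big),
\]
where $\widetilde\phi$ is the Fourier transform of $\phi$. If $|\chi|>T$, then by \eqref{eq:sizes} one argument of $\widetilde\phi$ has size $\gg\Delta^2|\chi|/T$. These coefficients thus have square sum $O(X^{-10})$. The lemma follows from Parseval's identity on $\Gamma_q$ and \eqref{eq:uniform}. \qed

\section{Proof of Proposition \ref{prop:4}}\label{sec:uniform}
Let $\chi$ be a character modulo $q$, and put $C=q(|\chi|+|\tau|+20)$. By a theorem of Coleman \cite[Theorem 2]{Col}, there is a constant $c>0$ such that $L(\sigma+i\tau,\chi)\ne0$ for
\[
\sigma\ge1-\frac c{\max\big(\log 2q,\ (\log C)^{2/3}(\log\log C)^{1/3}\big)},
\]
apart from a possible real zero when $\chi$ is real. By Fogels' version of Siegel's theorem \cite{Fog}, such a zero is at most $1-c(\epsilon)q^{-\epsilon}$, with $c(\epsilon)>0$ ineffective.

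For $q\le\cL^A$ and $|\chi|,|\tau|\le X^2$, there are consequently no zeros with $\sigma\ge1-\cL^{-3/4}$ once $X$ is large. The explicit formula for $L(s-i\tau,\chi)$, truncated at height $X$, now gives
\begin{equation}\label{eq:VK}
\sum_{N\fm\le M}\Lambda(\fm)\chi(\fm)N\fm^{i\tau}=\one_{\chi=\chi_0}\frac{M^{1+i\tau}}{1+i\tau}+O(M\cL^{-A})
\end{equation}
for $X^\epsilon\le M\le X^2$ and $|\chi|,|\tau|\le2T$. Here $\Lambda$ is the von Mangoldt function of $K$.

The functions $b$ and $b_0$ are bounded and supported on $z_0$-rough ideals, so only \eqref{eq:uniform} needs proof. Fix $q$ and $\tau$ as there, and write $\psi_V(\fb)=\psi(N\fb/V)$. Call a function of $\chi$ \emph{small} if its square sum over $|\chi|\le T$ is $O(V^2\cL^{-A})$ for every $A$. We show that $\widehat{b\psi_V}(\chi,\tau)$ and $\widehat{b_0\psi_V}(\chi,\tau)$ each differ by a small function from $\one_{\chi=\chi_0}I$, where
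\[
I=\frac1\cL\int_0^\infty G\Big(\frac{\log y}\cL\Big)\psi(y/V)\,y^{i\tau}\,dy.
\]

\subsection{Rough ideals}
For $\chi=\chi_0$ we may take $q=1$, as the support of $b_0$ is coprime to $q$. Let $\fP$ be the product of the primes of norm below $z_0$. The indicator of the $z_0$-rough ideals is $\sum_{\fd\mid(\fb,\fP)}\mu(\fd)$. Let $r(\fb)$ be the part of this sum with $N\fd>X^{1/2}$. With $d_3$ the ternary divisor function, Rankin's trick gives
\begin{equation}\label{eq:rankin}
\sum_{\fd\mid\fP,\ N\fd>X^{1/2}}\frac{d_3(\fd)}{N\fd}\le X^{-1/(2\log z_0)}\prod_{\fp\mid\fP}\Big(1+\frac9{N\fp}\Big)\ll\cL^{-A}.
\end{equation}
Expanding the square and grouping by the least common multiple, we deduce that $\sum_{N\fb\le2V}r(\fb)^2\ll V\cL^{-A}$. So the contribution of $r$ is small, by \eqref{eq:mvt}. For each $\fd$ with $N\fd\le X^{1/2}$, we apply \eqref{eq:smooth} to the sum over $\fb/\fd$. A main term arises only for $\chi_0$, and in total it is
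\[
\frac{\kappa I}{\Pi(z_0)}\sum_{\fd\mid\fP,\ N\fd\le X^{1/2}}\frac{\mu(\fd)}{N\fd}=I+O(V\cL^{-A}),
\]
by \eqref{eq:rankin} again.

\subsection{Products of primes}
Prime powers are negligible in \eqref{eq:VK}. For $\chi=\chi_0$ we use that formula and partial summation to replace the sums over $\fp_1,\dots,\fp_j$ by integrals, one at a time. The result is $I+O(V\cL^{-A})$.

For $\chi\ne\chi_0$ we first consider sums of the form
\begin{equation}\label{eq:bil}
\sum_{M<N\fm\le2M}\ \sum_\fn c_1(\fm)c_2(\fn)\chi(\fm\fn)N(\fm\fn)^{i\tau}\Psi(N(\fm\fn)/V).
\end{equation}
Here $\Psi$ is a bump, $X^\epsilon\le M\ll V/X^{0.59}$, and $c_2$ is bounded by a constant times the divisor function. The coefficient $c_1$ is either $\Lambda$, or $g_i(v(\cdot))$ restricted to primes. Every such sum is small. To see this, restrict to $N\fn\asymp V/M$, and separate the variables by Mellin inversion of $\Psi$, truncated at height $T$. The sum over $\fm$ is then $O(M\cL^{-A})$ by \eqref{eq:VK}. The sum over $\fn$ has square sum $O((V/M)^2\cL^3)$ over $\chi$, by \eqref{eq:mvt}.

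If $j\ge2$, put each prime in a dyadic range, and let $\fm$ be one whose range is lowest. Then $V/M\gg V^{1/2}\ge X^{0.59}$, so we have $O(\cL^j)$ sums of the form \eqref{eq:bil}.

If $j=1$, then $b\psi_V$ equals $\Lambda(\fb)\Psi(N\fb/V)$ for a suitable bump $\Psi$, except on higher prime powers. Their contribution is small by \eqref{eq:mvt}. Write $\Lambda=\Lambda_1+\Lambda_2$ and $\mu=\mu_1+\mu_2$, where $\Lambda_1$ and $\mu_1$ are the parts supported on norms at most $X^{0.01}$ and $X^{0.59}$ respectively. Vaughan's identity reads
\[
\Lambda=\Lambda_1+\mu_1*\log N-\mu_1*\Lambda_1*1+\Lambda_2*(\mu_2*1).
\]
The first term vanishes on our range. In the second and third, the last variable has norm $\gg V/X^{0.6}\ge X^{0.59}$, so their contribution is small by \eqref{eq:smooth}. The fourth gives $O(\cL)$ sums of the form \eqref{eq:bil}. This proves Proposition \ref{prop:4}, and completes the proof of Theorem \ref{thm:1}. \qed

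\end{document}
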